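\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\alph*),font=\normalfont}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\UK}{\mathcal{U}_K}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ia}{\mathfrak{a}}
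\newcommand{\ib}{\mathfrak{b}}
\newcommand{\id}{\mathfrak{d}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
\newcommand{\iP}{\mathfrak{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mean}[1]{\left\langle #1\right\rangle_Y}
\DeclareMathOperator{\nrd}{nrd}

\title{Exceptions of ternary quadratic forms over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{universal quadratic form, ternary quadratic lattice, quartic number field, Kitaoka's Conjecture, regulator, quaternion order}
\subjclass[2020]{11E12, 11E20, 11R16, 11R42, 11R52, 11R80}

\begin{document}

\begin{abstract}
We prove that a positive definite ternary quadratic lattice, classical or not, over a totally real field of large discriminant $\Delta$ fails to represent at least $\Delta^{3/5}$ totally positive integers, counted up to squares of units. This is uniform in the degree, so Kitaoka's conjecture remains true when any fixed number of exceptions is allowed. In a fixed degree, in particular for quartic fields, we obtain $\gg\Delta^{3/2}R$ exceptions, where $R$ is the regulator. We also give a universal diagonal form in four variables over a quartic field; hence the least rank of a universal classical form in degree $4$ is exactly four.
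\end{abstract}

\maketitle

\section{Introduction}

A positive definite ternary quadratic form over $\Z$ always misses an arithmetic progression. A similar local obstruction exists over every totally real field of odd degree \cite{EK}. In even degree it disappears, and Maa\ss{} \cite{Ma} showed that $x^2+y^2+z^2$ is \emph{universal} over $\Q(\sqrt5)$, i.e., it represents all totally positive integers. Kitaoka conjectured that universal ternary forms exist over only finitely many totally real fields. The conjecture is usually stated for \emph{classical} forms, whose mixed coefficients are even. (See Section~\ref{se:prelims} for the definitions.)

Chan--Kim--Raghavan \cite{CKR} found that the real quadratic fields with a universal ternary classical form are $\Q(\sqrt2)$, $\Q(\sqrt3)$ and $\Q(\sqrt5)$. Kala--Yatsyna \cite{KY} proved finiteness in each fixed degree. Building on \cite{KKK}, Kramer--Kr\'asensk\'y \cite[Thm.~1.1]{KK} showed that no totally real quartic field admits a universal ternary classical form. Recently, Kala--Kominers--Oller--Yatsyna \cite[Thm.~1.1]{KKOY} proved that the three quadratic fields are the only examples in any degree. One version of their preprint also treats non-classical lattices: Theorem~1.3 there, together with \cite{KY}, shows that only finitely many totally real fields admit a universal ternary lattice.

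Each of these non-existence theorems asserts that at least one element is not represented. We show that very many are not. Let $K$ be a totally real field of degree $d$, discriminant $\Delta$ and regulator $R$. An \emph{exception} of a lattice $L$ over $K$ is a totally positive integer not represented by $L$. We write $E(L)$ for the (possibly infinite) number of exceptions up to multiplication by squares of units.

\begin{theorem}\label{th:main}
There are absolute, effectively computable constants $c,\Delta_0>0$ with the following property. Let $K$ be a totally real number field of any degree with $\Delta\geq\Delta_0$, and let $L$ be a positive definite integral ternary lattice over $K$, not necessarily classical or free. Then
\[
E(L)\geq c\,\frac{\Delta^{3/2}R}{112^{d}}\qquad\text{and}\qquad E(L)\geq\Delta^{3/5}.
\]
Moreover, the exceptions lie in at least $\Delta^{1/4}$ distinct classes of $K^\times/K^{\times2}$.
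\end{theorem}

This will follow from Theorem~\ref{th:density}, which says that $L$ represents only a small proportion of the totally positive integers up to a certain norm. In a fixed degree, this norm is of size $\Delta^2$ times the norm of the determinant of $L$.

\begin{corollary}\label{co:main}\leavevmode
\begin{enumerate}
\item For every $k\geq0$, only finitely many totally real number fields admit a positive definite integral ternary lattice with $E(L)\leq k$.
\item There is an absolute constant $c'>0$ such that every positive definite ternary classical form over every totally real quartic field has at least $c'\Delta^{3/2}R$ exceptions up to squares of units.
\end{enumerate}
\end{corollary}

The case $k=0$ of (a) is the finiteness theorem mentioned above; our proof does not use it. Part (b) is a quantitative form of the theorem of Kramer--Kr\'asensk\'y, on which it relies for the finitely many fields with $\Delta<\Delta_0$.

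Our second result shows that the number of variables in their theorem is optimal.

\begin{theorem}\label{th:quaternary}
Let $\zeta=\mathrm{e}^{2\pi\mathrm{i}/15}$ and $\ve=2-\zeta^2-\zeta^{-2}$. The form
\[
x^2+y^2+\ve z^2+\ve w^2
\]
is universal over the quartic field $\Q(\zeta+\zeta^{-1})$. Consequently, the least rank of a universal classical form over a totally real quartic field is exactly $4$.
\end{theorem}

Let us describe the methods and their origins. For Theorem~\ref{th:main}, we average the theta series of $L$ over the torus of units, as Hecke did, and apply Poisson summation. We claim no priority for the use of theta series and zeta functions in this problem, see \cite{KKOY}. The difficulty is to control the short vectors of the dual lattice uniformly in $d$, without knowing a single element that $L$ represents. We bound the number of lines spanned by these vectors in Section~\ref{se:lines}. The bound is uniform in the field, in the spirit of Loher--Masser \cite{LM}, and its proof uses the averaging idea behind the Blichfeldt and Elias bounds for packings and codes. The vectors on a single line are handled by Zimmert's method \cite{Zi}. The two estimates suffice in large degree because
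\[
\tfrac23\pi^2=6.57\ldots<7.12\ldots=4\mathrm{e}^{\gamma},
\]
where $\gamma$ is Euler's constant. Theorem~\ref{th:quaternary} is proved in Section~\ref{se:quaternary} by adapting Hurwitz's quaternionic proof of the four-square theorem; for earlier adaptations to number fields by Deutsch and Dole\v z\'alek, see \cite{Do}. In Section~\ref{se:notes}, we say what remains open.

\section{Preliminaries}\label{se:prelims}

Implied constants are absolute unless a subscript indicates otherwise, and all of them are effective. A factor $\mathrm{e}^{O(\sqrt d)}$ absorbs constants and fixed powers of $d$. We often use that $\mathrm{e}^{O(\sqrt d)}\ll_a a^d$ for every $a>1$.

\subsection{Algebraic integers}
Let $K$ be a totally real field of degree $d\geq2$. We denote by $\OK$ its ring of integers, by $\OK^+$ the set of totally positive integers, and by $\id$ the different. The groups of units, totally positive units and squares of units are $\UK$, $\UK^+$ and $\UK^2$. The conjugates of $\alpha\in K$ are $\alpha_1,\dots,\alpha_d$, and $\N$ is the absolute value of the norm to $\Q$.

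We need two classical results. By Odlyzko's bound $\Delta^{1/d}\geq60.8-o(1)$ for $d\to\infty$, see \cite{Od}, we have
\begin{equation}\label{eq:Odlyzko}
\Delta\gg60^d.
\end{equation}
By Remak \cite{Re} (see also \cite{Si}), $R\to\infty$ as $\Delta\to\infty$ among totally real fields of a fixed degree.

\subsection{Quadratic lattices and their duals}
A \emph{lattice} is a finitely generated $\OK$-module $L$ in a quadratic space $(KL,Q)$ over $K$. All our lattices are totally positive definite. We use the bilinear form $b(u,w)=Q(u+w)-Q(u)-Q(w)$, so that $b(u,u)=2Q(u)$. A lattice is \emph{integral} if $Q(L)\subset\OK$, and \emph{classical} if $b(L,L)\subset2\OK$. Quadratic forms correspond to free lattices. The \emph{dual} of $L$ is $L^\#=\{w\in KL\mid b(w,L)\subset\OK\}$.

For a lattice $M=\ia_1w_1\oplus\dots\oplus\ia_nw_n$, integral or not, put
\[
v(M)=\N\bigl(\ia_1^2\cdots\ia_n^2\det(b(w_j,w_k))\bigr).
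\]
If $M'\subset M$ have the same rank, then $v(M')\geq v(M)$. If $W$ is a subspace of $KM$ and $P$ is the orthogonal projection of $M$ to $W^\perp$, then $v(M)=v(M\cap W)\,v(P)$. Both facts are checked after localisation, where the lattices are free.

\emph{Lines} and \emph{planes} are $K$-subspaces of dimension $1$ and $2$. Two distinct lines $\ell,\ell'$ make an angle $\theta_i(\ell,\ell')$ in the $i$th real completion of $KM$. Comparing $M\cap(\ell+\ell')$ with its sublattice $(M\cap\ell)+(M\cap\ell')$ gives
\begin{equation}\label{eq:angle}
v\bigl(M\cap(\ell+\ell')\bigr)\leq v(M\cap\ell)\,v(M\cap\ell')\prod_{i=1}^d\sin^2\theta_i(\ell,\ell').
\end{equation}

\begin{lemma}\label{le:dual}
Let $L$ be an integral ternary lattice. For a line $\ell$ and a plane $\Pi$ in $KL$, put
\[
D=2^{-d}v(L),\qquad H(\ell)=2^dD\,v(L^\#\cap\ell),\qquad J(\Pi)=D\,v(L^\#\cap\Pi).
\]
Then $v(L^\#)=(2^dD)^{-1}$, and $D$, $H(\ell)$, $J(\Pi)$ are all at least $1$.
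\end{lemma}
\begin{proof}
Work over the localisation $\mathcal O$ of $\OK$ at a prime. A Gram matrix $G$ of $b$ on $L$ is symmetric and integral with diagonal in $2\mathcal O$. As it has size $3$, we get $\det G\in2\mathcal O$. The Gram matrix of $L^\#$ in the dual basis is $G^{-1}$. For $x,x'\in\mathcal O^3$, we have $x^{\mathrm T}G^{-1}x\in(\det G)^{-1}\mathcal O$. The Gram determinant of $x,x'$ with respect to $G^{-1}$ is $z^{\mathrm T}Gz/\det G$ with $z=x\times x'$, so it lies in $2(\det G)^{-1}\mathcal O$. Taking norms proves the claims.
\end{proof}

\subsection{Averages over units}
For $Y>0$, equip $\{y\in\R_{>0}^d\mid y_1\cdots y_d=Y\}$ with the measure $\prod_{i<d}\mathrm dy_i/y_i$. Its quotient by $\UK^2$ has measure
\[
V=2^{d-1}R.
\]
We write $\mean{\,\cdot\,}$ for the mean value over this quotient. For $f\colon\R_{>0}\to\R_{\geq0}$, put
\[
I_f(t)=\int_{x_1\cdots x_d=t}f(x_1)\cdots f(x_d)\prod_{i<d}\frac{\mathrm dx_i}{x_i}.
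\]
For $a\in\R_{>0}^d$ and either choice of sign, unfolding gives
\begin{equation}\label{eq:unfold}
\mean{\sum_{\eta\in\UK^2}\prod_{i=1}^d f(\eta_ia_iy_i^{\pm1})}=\frac1V\,I_f(a_1\cdots a_dY^{\pm1}).
\end{equation}
Writing $t^s=x_1^s\cdots x_d^s$ and bounding the last factor by its supremum, we get
\begin{equation}\label{eq:Mellin}
t^sI_f(t)\leq\Bigl(\sup_{x>0}x^sf(x)\Bigr)\Bigl(\int_0^\infty f(x)x^{s-1}\,\mathrm dx\Bigr)^{d-1}.
\end{equation}
For $f(x)=\mathrm e^{-x}$, we write simply $I$.

\begin{lemma}\label{le:I}\leavevmode
\begin{enumerate}
\item If $0<s\leq2$, then $I(t)\leq\Gamma(s)^dt^{-s}$.
\item If $t\leq\mathrm e^{-\gamma d-2\sqrt d}$, then $I(t)\geq\frac12\mathrm e^{\gamma d-2\sqrt d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:Mellin}, since $(s/\mathrm e)^s\leq\Gamma(s)$ in this range by Stirling's inequality.

The function $I$ is decreasing, and it is the density of a product of $d$ independent standard exponential variables. The logarithm of such a variable has mean $-\gamma$ and variance $\pi^2/6$. With $t_\pm=\mathrm e^{-\gamma d\pm2\sqrt d}$, Chebyshev's inequality yields $\frac12\leq\int_{t_-}^{t_+}I(t)\,\mathrm dt\leq t_+I(t_-)$. This proves (b).
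\end{proof}

\subsection{Partial zeta functions}
For an ideal class $\cC$, let $\zeta(s,\cC)=\sum\N(\ib)^{-s}$, summed over the integral ideals $\ib\in\cC$. By Hecke's theorem \cite[Ch.~XIII]{La}, the function $\Lambda(s,\cC)=(\Delta/\pi^d)^{s/2}\Gamma(s/2)^d\zeta(s,\cC)$ is meromorphic of finite order, has only simple poles at $0$ and $1$, and satisfies $\Lambda(s,\cC')=\Lambda(1-s,\cC)$ for $\cC'=[\id]\cC^{-1}$. The residue of $\zeta(s,\cC)$ at $1$ is $V/\sqrt\Delta$.

The next lemma is Zimmert's regulator bound \cite{Zi}, with the partial zeta function kept in the inequality. We give his argument in the form that we need.

\begin{lemma}\label{le:Zimmert}
For every sufficiently small $\beta>0$, we have $\zeta(1+\beta,\cC)\ll_\beta V/7.1^{d}$, uniformly in $K$ and $\cC$.
\end{lemma}
\begin{proof}
Let $0<\beta<\frac14$ and put
\[
G(s)=\frac{\Gamma(\frac s2)}{\Gamma(\frac{s+1}2+2\beta)},\qquad r(s)=\frac{s}{(s+\beta)(s+1)(s+1+4\beta)}.
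\]
By the functional equation,
\[
\Psi(s):=\Bigl(\frac{\Delta}{\pi^d}\Bigr)^{s-1/2}G(s)^d\zeta(s,\cC')
=\biggl(\frac{\Gamma(\frac{1-s}2)}{\Gamma(\frac{s+1}2+2\beta)}\biggr)^{d}\zeta(1-s,\cC).
\]
Up to a positive constant, $G$ is the Mellin transform of $(1-x^2)^{2\beta-1/2}$ on $(0,1)$. Hence
\[
r(s)G(s)^d=\frac{G(s)^{d-1}G(s+2)}{(s+\beta)(s+1)}
\]
is the Mellin transform of a multiplicative convolution of non-negative functions. By Mellin inversion,
\[
\frac1{2\pi\mathrm i}\int_{\operatorname{Re}s=2}u^sr(s)\Psi(s)\,\mathrm ds\geq0\qquad\text{for all }u>0.
\]
On the line $\operatorname{Re}s=-2\beta$, the two gamma values in the second expression for $\Psi$ are complex conjugate, so $|\Psi(s)|\leq\zeta(1+\beta,\cC)$. Also, $\Psi$ is bounded on $\operatorname{Re}s=2$, and $r(s)=O(|s|^{-2})$. By the Phragm\'en--Lindel\"of principle, we may move the contour to $\operatorname{Re}s=-2\beta$.

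The pole of $\Psi$ at $0$ is cancelled by $r$, and its residue at $1$ is $V\Gamma(1+2\beta)^{-d}$. At $-\beta$, the residue of $r$ is negative, and $\Psi(-\beta)=g^d\zeta(1+\beta,\cC)$ with $g=\Gamma(\frac{1+\beta}2)/\Gamma(\frac{1+3\beta}2)$. Thus there are $c_1,c_2>0$, depending only on $\beta$, such that
\[
\bigl(c_1g^du^{-\beta}-c_2u^{-2\beta}\bigr)\zeta(1+\beta,\cC)\leq r(1)\,u\,V\,\Gamma(1+2\beta)^{-d}.
\]
Choosing $u^{-\beta}=c_1g^d/(2c_2)$, we obtain
\[
\zeta(1+\beta,\cC)\ll_\beta V\bigl(g^{2+1/\beta}\,\Gamma(1+2\beta)\bigr)^{-d}.
\]
As $\beta\to0$, the expression in brackets tends to $\exp\bigl(-\Gamma'(\frac12)/\Gamma(\frac12)\bigr)=4\mathrm e^\gamma>7.1$.
\end{proof}

\begin{convention}
We fix an absolute constant $s_0=1+\beta\in(1,1.01]$ such that Lemma~\ref{le:Zimmert} applies and
\begin{equation}\label{eq:s0}
\Gamma(\tfrac{s_0}2)(4\pi)^{s_0/2}<6.6,\qquad \tfrac16\,\Gamma(\tfrac{3s_0}2)(4\pi)^{3s_0/2}<6.6.
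\end{equation}
This is possible, since at $s_0=1$ the left sides equal $2\pi$ and $\frac23\pi^2$. We put
\[
Z=\max_{\cC}\zeta(s_0,\cC)\geq1,\qquad\omega=7^dZ/V.
\]
\end{convention}

\begin{corollary}\label{co:omega}
We have $\omega\to0$ as $\Delta\to\infty$, uniformly over totally real fields of all degrees.
\end{corollary}
\begin{proof}
By Lemma~\ref{le:Zimmert}, $\omega\ll(7/7.1)^d$, which settles the large degrees. In bounded degree, $Z\leq\bigl(\sum_n n^{-s_0}\bigr)^d$ is bounded, and $V\to\infty$ by Remak's theorem.
\end{proof}

\section{Short lines in the dual lattice}\label{se:lines}

In this section, we count the lines $\ell$ with bounded $H(\ell)$. We start with a packing problem, apply it to binary lattices, and then pass to rank three. Put $\kappa=2d\,\mathrm e^{7\sqrt d}$.

\subsection{Binary lattices}
Let $\T$ be the complex unit circle with its uniform probability measure.

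\begin{lemma}\label{le:torus}
Let $m>0$, and let $S\subset\T^d$ be such that $\prod_i|z_i-z_i'|\geq1/m$ for all distinct $z,z'\in S$. Then $|S|\leq\kappa\max(1,m)$.
\end{lemma}
\begin{proof}
We may assume that $m\geq1$ and that $S$ is finite. Define $r\in(0,1)$ by $(1-r^2)^{-d}=m\mathrm e^{4\sqrt d}$. For $z\in\T$, let
\[
\varphi(z)=\frac{z-r}{1-rz},\qquad p(z)=|\varphi'(z)|=\frac{1-r^2}{|1-rz|^2}.
\]
The map $\varphi$ permutes $\T$ and carries the measure with density $p$ to the uniform measure. Moreover,
\[
|\varphi(z)-\varphi(z')|^2=p(z)p(z')|z-z'|^2,\qquad(1-r^2)p(z)=|1+r\varphi(z)|^2.
\]
For a uniform $\xi\in\T$, the variable $\log|1+r\xi|^2$ has mean $0$ and variance $2\sum_{k\geq1}r^{2k}/k^2<4$. By Chebyshev's inequality, the set
\[
\Omega=\Bigl\{z\in\T^d\Bigm| m\mathrm e^{\sqrt d}\leq\prod_ip(z_i)\leq m\mathrm e^{7\sqrt d}\Bigr\}
\]
has measure at least $\frac12$ with respect to the density $\prod_ip(z_i)$. So its uniform measure is at least $(2m\mathrm e^{7\sqrt d})^{-1}$. Hence some translate of $S$ in the group $\T^d$ has $k\geq|S|/(2m\mathrm e^{7\sqrt d})$ points in $\Omega$.

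Any two of these $k$ points satisfy $\prod_i|\varphi(z_i)-\varphi(z_i')|\geq\mathrm e^{\sqrt d}$. On the other hand, Hadamard's inequality for the Vandermonde determinant gives $\prod_{j\neq l}|\xi_j-\xi_l|\leq k^k$ for all $\xi_1,\dots,\xi_k\in\T$. Applying this in every coordinate, we get $\mathrm e^{k(k-1)\sqrt d}\leq k^{kd}$. Since $\log k\leq(k-1)/\sqrt k$, it follows that $k\leq d$.
\end{proof}

\begin{corollary}\label{co:binary}
Let $P$ be a binary lattice and $t>0$. The number of lines $\ell\subset KP$ with $v(P\cap\ell)\leq t$ is at most $\kappa\bigl(1+2^{-d}t/\sqrt{v(P)}\bigr)$.
\end{corollary}
\begin{proof}
Identify every real completion of $KP$ isometrically with $\mathbb C$, and send a real line of argument $\theta$ to $\mathrm e^{2\mathrm i\theta}$. This assigns a point of $\T^d$ to every $\ell$. For two distinct lines with $v(P\cap\ell)\leq t$, inequality \eqref{eq:angle} gives
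\[
\prod_i|z_i-z_i'|=\prod_i2|\sin\theta_i(\ell,\ell')|\geq2^d\sqrt{v(P)}/t.
\]
Now apply Lemma~\ref{le:torus}.
\end{proof}

\subsection{Ternary lattices}

\begin{proposition}\label{pr:lines}
Let $L$ be an integral ternary lattice and $t\geq1$. The number of lines $\ell\subset KL$ with $t/2<H(\ell)\leq t$ is at most
\[
\mathrm e^{O(\sqrt d)}\bigl(1+6^{-d}t^{3/2}\bigr).
\]
\end{proposition}
\begin{proof}
Let $S$ be a finite set of $n\geq1$ such lines. First, we choose a convenient line $\ell_0\in S$. In the $i$th completion, the sum of the orthogonal projections onto the lines of $S$ is a symmetric operator of trace $n$ on a space of dimension $3$. The trace of its square is therefore at least $n^2/3$, i.e.,
\[
\sum_{\ell,\ell'\in S}\cos^2\theta_i(\ell,\ell')\geq n^2/3.
\]
Hence there is $\ell_0\in S$ such that $\frac1d\sum_i\sin^2\theta_i(\ell_0,\ell)$ has mean at most $\frac23$ over $\ell\in S$. By Markov's inequality, this quantity is at most $\frac23(1+\frac1d)$ for at least $n/(d+1)$ lines $\ell$. For these lines, $\prod_i\sin^2\theta_i(\ell_0,\ell)\leq\mathrm e\,(2/3)^d$ by the AM--GM inequality. If $\ell\neq\ell_0$, then \eqref{eq:angle} and $D\geq1$ give
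\[
J(\ell_0+\ell)\leq u_0,\qquad\text{where }u_0=\mathrm e\,6^{-d}t^2.
\]

Next, we count the planes $\Pi\supset\ell_0$. Let $P$ be the projection of $L^\#$ to $\ell_0^\perp$; then $v(P)=1/H(\ell_0)$. The planes $\Pi$ correspond to the lines $\Pi\cap\ell_0^\perp$ in $KP$, and $v(P\cap\Pi)=2^dJ(\Pi)/H(\ell_0)$. By Corollary~\ref{co:binary}, at most $\kappa(1+2u/\sqrt t)$ of them satisfy $J(\Pi)\leq u$. Since $J(\Pi)\geq1$, partial summation yields
\[
\sum_{\Pi\supset\ell_0,\ J(\Pi)\leq u_0}J(\Pi)^{-1/2}\leq\kappa\bigl(1+4\sqrt{u_0/t}\bigr).
\]

Finally, Corollary~\ref{co:binary} for $L^\#\cap\Pi$ shows that a plane $\Pi$ contains at most $\kappa\bigl(1+4^{-d}t/\sqrt{J(\Pi)}\bigr)$ lines of $S$. Altogether,
\[
\frac n{d+1}\leq1+\kappa^2\Bigl(1+\frac{2u_0}{\sqrt t}\Bigr)+\kappa^2\frac t{4^d}\Bigl(1+4\sqrt{\frac{u_0}t}\Bigr)
\ll\kappa^2\Bigl(1+\frac{t^{3/2}}{6^d}+\frac t{4^d}+\frac{t^{3/2}}{(4\sqrt6)^d}\Bigr).
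\]
The claim follows, because $4\sqrt6>6$ and $4^{-d}t\leq\max(1,8^{-d}t^{3/2})$.
\end{proof}

\section{Counting the exceptions}\label{se:count}

Let $\Phi(X)$ be the number of classes $\alpha\in\OK^+/\UK^2$ with $\N(\alpha)\leq X$, and let $\Phi_L(X)$ be the number of those represented by $L$. We compare both with $VX/\sqrt\Delta$. Throughout the section, $0<\delta\leq1$, and ``$\Delta$ is large'' means that $\Delta$ exceeds a bound depending only on $\delta$.

\subsection{Totally positive integers}

\begin{proposition}\label{pr:lower}
If $\Delta$ is large and $X\geq\delta\Delta/4^d$, then
\[
\Phi(X)\geq\tfrac12\,\mathrm e^{-60\sqrt d}\,\frac{VX}{\sqrt\Delta}.
\]
\end{proposition}
\begin{proof}
Let $\mu=(1-\gamma)d$ and $Y=\mathrm e^{\mu+30\sqrt d}/X$. For $1.9\leq a\leq2.1$ and $y_1\cdots y_d=Y$, Poisson summation gives
\begin{equation}\label{eq:Lipschitz}
\sum_{\alpha\in\OK^+}\prod_i(y_i\alpha_i)^{a-1}\mathrm e^{-y_i\alpha_i}
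=\frac{\Gamma(a)^d}{Y\sqrt\Delta}\sum_{\xi\in\id^{-1}}\prod_i\Bigl(1+\frac{2\pi\mathrm i\,\xi_i}{y_i}\Bigr)^{-a}.
\end{equation}
This is legitimate as $a>1$: the summand on the left, extended by zero, is continuous and decays exponentially, and the right side converges absolutely.

We bound the terms $\xi\neq0$ using $f(x)=(1+x^2)^{-0.95}$. We have $x^{s_0}f(x)\leq1$ and $\int_0^\infty f(x)x^{s_0-1}\mathrm dx\leq1+\frac1{0.89}<2.2$. The $\UK$-orbits of $\xi$ correspond to the integral ideals $\ib=\xi\id$ in the class of $\id$, and each consists of $2^d$ orbits of $\UK^2$. By \eqref{eq:unfold} and \eqref{eq:Mellin},
\[
\mean{\sum_{\xi\neq0}\prod_if\Bigl(\frac{2\pi|\xi_i|}{y_i}\Bigr)}
=\frac{2^d}V\sum_{\ib}I_f\Bigl(\frac{(2\pi)^d\N(\ib)}{Y\Delta}\Bigr)
\leq\frac{4.4^dZ}V\Bigl(\frac{Y\Delta}{(2\pi)^d}\Bigr)^{s_0}\ll\delta^{-2}\omega.
\]
In the last step, we used $Y\Delta/(2\pi)^d\leq\delta^{-1}(2\mathrm e^{1-\gamma}/\pi)^d\mathrm e^{30\sqrt d}$ and $2\mathrm e^{1-\gamma}/\pi<0.98$.

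Put $t_\alpha=Y\N(\alpha)$ and $M=V/(Y\sqrt\Delta)$. Averaging \eqref{eq:Lipschitz}, we obtain
\begin{equation}\label{eq:moments}
\sum_{\alpha\in\OK^+/\UK^2}t_\alpha^{a-1}I(t_\alpha)=\Gamma(a)^dM\bigl(1+O(\delta^{-2}\omega)\bigr).
\end{equation}
By Corollary~\ref{co:omega}, the last factor lies in $[0.9,1.1]$ for large $\Delta$. In particular, $\sum t_\alpha I(t_\alpha)\geq0.9M$.

Let $h=1/(10\sqrt d)$. As $(\log\Gamma)'(2)=1-\gamma$ and $(\log\Gamma)''\leq1$ on $[1.9,2.1]$, we have $\Gamma(2\pm h)^d\leq\mathrm e^{\pm h\mu+1/200}$. Using \eqref{eq:moments} with $a=2\pm h$, we see that the terms with $|\log t_\alpha-\mu|>30\sqrt d$ contribute at most $2.2\,\mathrm e^{-3+1/200}M<0.2M$ to $\sum t_\alpha I(t_\alpha)$. So the other terms contribute at least $M/2$. Each of them has $\N(\alpha)\leq X$, and $t_\alpha I(t_\alpha)\leq t_\alpha^{-1}\leq\mathrm e^{-\mu+30\sqrt d}$ by Lemma~\ref{le:I}(a) with $s=2$. Thus $\Phi(X)\geq\frac12M\mathrm e^{\mu-30\sqrt d}$, which is the claim.
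\end{proof}

\subsection{Represented integers}
Note that $4\pi^3\mathrm e^\gamma=220.89\ldots$, so the number $q=222/(4\pi^3\mathrm e^\gamma)$ satisfies $1<q<1.01$.

\begin{proposition}\label{pr:upper}
Let $L$ be an integral ternary lattice, let $D$ be as in Lemma~\ref{le:dual}, and put $X=\delta D\Delta^2/222^d$. If $\Delta$ is large, then
\[
\Phi_L(X)\leq2\sqrt\delta\;\mathrm e^{5\sqrt d}q^{-d/2}\,\frac{VX}{\sqrt\Delta}.
\]
\end{proposition}
\begin{proof}
Define $Y$ and $A$ by
\[
(2\pi)^dYX=\mathrm e^{-\gamma d-2\sqrt d},\qquad A=\frac{D\Delta^2Y}{(2\pi^2)^d}=\delta^{-1}q^d\mathrm e^{-2\sqrt d}.
\]
For $y_1\cdots y_d=Y$, consider
\[
\Theta(y)=\sum_{u\in L}\exp\Bigl(-\pi\sum_iy_i\,b(u,u)_i\Bigr),\qquad
\Theta^*(y)=\sum_{w\in\id^{-1}L^\#}\exp\Bigl(-\pi\sum_i\frac{b(w,w)_i}{y_i}\Bigr).
\]
The $\Z$-lattice $L$ with the form $\sum_iy_ib(\cdot,\cdot)_i$ has determinant $Y^3\Delta^32^dD$. By Poisson summation,
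\[
\Theta(y)=(Y^3\Delta^32^dD)^{-1/2}\,\Theta^*(y)=\frac{X\mathrm e^{\gamma d+2\sqrt d}}{\sqrt{A\Delta}}\,\Theta^*(y).
\]
Every represented $\alpha$ has at least two representations $\pm u$. So \eqref{eq:unfold} and Lemma~\ref{le:I}(b) give $\mean\Theta\geq V^{-1}\Phi_L(X)\,\mathrm e^{\gamma d-2\sqrt d}$. Therefore,
\[
\Phi_L(X)\leq\frac{\mathrm e^{4\sqrt d}}{\sqrt A}\cdot\frac{VX}{\sqrt\Delta}\mean{\Theta^*},
\]
and it remains to prove that $\mean{\Theta^*}\leq2$.

We group the nonzero vectors $w$ by the lines that they span. If $L^\#\cap\ell=\ia w_\ell$, then the $\UK$-orbits of nonzero vectors $w=xw_\ell\in\id^{-1}L^\#$ correspond to the integral ideals $\ib=x\id\ia^{-1}$ in one ideal class $\cC_\ell$. Moreover, $\N(b(w,w))=\N(\ib)^2H(\ell)/(2^dD\Delta^2)$. By \eqref{eq:unfold},
\[
\mean{\Theta^*}=1+\frac2V\sum_\ell\sum_{\ib\in\cC_\ell}I\Bigl(\frac{\N(\ib)^2H(\ell)}{(4\pi)^dA}\Bigr).
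\]
By Lemma~\ref{le:I}(a), for every $s\in[s_0/2,2]$ the inner sum is at most
\begin{equation}\label{eq:oneline}
(1+A^2)\,Z\,\bigl(\Gamma(s)(4\pi)^s\bigr)^dH(\ell)^{-s}.
\end{equation}

Split the lines into the ranges $2^{k-1}<H(\ell)\leq2^k$ for $k\geq0$, and apply Proposition~\ref{pr:lines}. The $O(d)$ ranges with $2^{3k/2}\leq6^d$ contain $\mathrm e^{O(\sqrt d)}$ lines in total; for them, we use \eqref{eq:oneline} with $s=s_0/2$ and $H(\ell)\geq1$. For the other ranges, we take $s=3s_0/2$. The sum of $H(\ell)^{-s}$ over their lines is at most
\[
\mathrm e^{O(\sqrt d)}\,6^{-d}\sum_{k\geq0}2^{-3k(s_0-1)/2}\leq\mathrm e^{O(\sqrt d)}\,6^{-d}.
\]
By \eqref{eq:s0} and $6.6q^2<7$, we conclude that
\[
\mean{\Theta^*}-1\leq\mathrm e^{O(\sqrt d)}(1+A^2)\frac{6.6^dZ}V\ll\delta^{-2}\omega.
\]
Corollary~\ref{co:omega} now gives $\mean{\Theta^*}\leq2$ for large $\Delta$.
\end{proof}

\subsection{Ternary lattices have many exceptions}

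\begin{theorem}\label{th:density}
There is an absolute constant $C$ such that for every $0<\delta\leq1$, the following holds for all totally real fields $K$ whose discriminant is large in terms of $\delta$. If $L$ is an integral ternary lattice over $K$ and $X=\delta D\Delta^2/222^d$, then
\[
\Phi(X)\geq\tfrac12\,\mathrm e^{-60\sqrt d}\,\frac{VX}{\sqrt\Delta}\qquad\text{and}\qquad\Phi_L(X)\leq C\sqrt\delta\;\Phi(X).
\]
\end{theorem}
\begin{proof}
By \eqref{eq:Odlyzko} and $60/222>1/4$, we have $X\gg\delta\Delta/4^d$. So Proposition~\ref{pr:lower}, with $\delta$ replaced by a constant multiple, gives the first inequality. Together with Proposition~\ref{pr:upper}, it yields $\Phi_L(X)/\Phi(X)\leq4\sqrt\delta\,\mathrm e^{65\sqrt d}q^{-d/2}\ll\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\delta$ with $C\sqrt\delta\leq\frac12$, and let $X$ be as in Theorem~\ref{th:density}. For large $\Delta$,
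\begin{equation}\label{eq:E}
E(L)\geq\Phi(X)-\Phi_L(X)\gg\mathrm e^{-60\sqrt d}\,\frac{VX}{\sqrt\Delta}\gg\mathrm e^{-60\sqrt d}\,\frac{V\Delta^{3/2}}{222^d}.
\end{equation}
As $V=2^{d-1}R$, this gives $E(L)\gg\Delta^{3/2}R/112^d$. For large $\Delta$, we also have $V\geq V/Z\geq7^d$ by Corollary~\ref{co:omega}. Since $222/7<32<60^{0.85}$, inequalities \eqref{eq:E} and \eqref{eq:Odlyzko} give $E(L)\gg\Delta^{3/2}/32^d\gg\Delta^{0.65}$.

It remains to count square classes. Let $\alpha\in\OK^+$, and write $\alpha\OK=\mathfrak s\mathfrak c^2$ with $\mathfrak s$ squarefree. Then $\alpha x^2$ is integral if and only if the ideal $\ib=x\mathfrak c$ is, and $\N(\alpha x^2)\geq\N(\ib)^2$. Hence a square class contains at most $ZX^{s_0/2}$ of the classes counted by $\Phi(X)$. We have $X\geq1$ because $\Phi(X)>0$, and $1-s_0/2\geq0.495$. By \eqref{eq:E}, the number of square classes containing an exception is therefore
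\[
\gg\mathrm e^{-60\sqrt d}\,7^d\Bigl(\frac{\Delta^2}{222^d}\Bigr)^{0.495}\Delta^{-1/2}\gg\frac{\Delta^{0.49}}{2.1^d}\gg\Delta^{0.3}.
\]
Enlarging $\Delta_0$ gives the stated bounds $\Delta^{3/5}$ and $\Delta^{1/4}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:main}]
By the Hermite--Minkowski theorem, only finitely many number fields have bounded discriminant. So (a) follows from $E(L)\geq\Delta^{3/5}$. Part (b) follows from Theorem~\ref{th:main} if $\Delta\geq\Delta_0$. For the finitely many other quartic fields, $E(L)\geq1$ by \cite[Thm.~1.1]{KK}, and it suffices to decrease $c'$.
\end{proof}

\section{A universal quaternary form over a quartic field}\label{se:quaternary}

In this section, $\zeta=\mathrm e^{2\pi\mathrm i/15}$, $F=\Q(\zeta)$ and $K=\Q(\zeta+\zeta^{-1})$. We use some standard facts from \cite{Wa}. Both fields have class number $1$, we have $\OF=\OK[\zeta]$, and $\vartheta=\zeta-\zeta^{-1}$ is a unit. Hence $F/K$ is unramified at all finite primes. Note that $\ve=\vartheta\bar\vartheta=-\vartheta^2$. The prime $2$ is inert in $K$, and $2\OF=\iP\bar\iP$ with $\iP\neq\bar\iP$. The residue field $\OF/\iP$ is $\F_{16}$, and $\zeta$ generates its multiplicative group.

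\subsection{The binary form}

\begin{lemma}\label{le:binary15}
If $a\in\OF$ is prime to $2$, then $a\bar a=x^2+\ve z^2$ for some $x,z\in\OK$.
\end{lemma}
\begin{proof}
As $\zeta^2$ generates $\F_{16}^\times$, we can multiply $a$ by a power of $\zeta$ so that $a\equiv\bar a\pmod\iP$. By conjugation, the congruence holds modulo $\bar\iP$, and so modulo $2$. Write $a=x'+z'\zeta$ with $x',z'\in\OK$. Then $z'\vartheta=a-\bar a\in2\OF$, so $z'$ is even. Since $2\zeta=\vartheta+(\zeta+\zeta^{-1})$, we get $a=x+z\vartheta$ with $x,z\in\OK$, and $a\bar a=x^2+\ve z^2$.
\end{proof}

\subsection{A quaternion order}
We refer to \cite{Vo} for the arithmetic of quaternion algebras. Let $B=F\oplus Fj$, where $j^2=-1$ and $ja=\bar aj$ for $a\in F$. This is a totally definite quaternion algebra over $K$, and $\nrd(a+a'j)=a\bar a+a'\bar a'$. The order $\cM=\OF\oplus\OF j$ has reduced discriminant $\vartheta^2\OK=\OK$. So $\cM$ is maximal and $B$ is split at all finite primes.

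Hamilton's quaternions over $\Q(\sqrt5)\subset K$ are also split at all finite primes. Therefore $B$ is their extension to $K$, and it contains the binary icosahedral group, which consists of elements of reduced norm $1$.

\begin{lemma}\label{le:classes}
The narrow class number of $K$ is $2$. A right ideal of $\cM$ is principal if and only if its reduced norm is trivial in the narrow class group. The left order of every non-principal right ideal contains a binary icosahedral group of elements of reduced norm $1$.
\end{lemma}
\begin{proof}
For a right ideal $\mathcal I$ with left order $\cM'$, put $w(\mathcal I)=[\cM'^\times:\UK]$. Eichler's mass formula \cite[Ch.~26]{Vo} says that the sum of $1/w(\mathcal I)$ over the right ideal classes is $2^{-3}\zeta_K(-1)$. Let $\chi$ be the even quartic character modulo $15$ with $\chi(2)=\mathrm i$. Then
\[
L(-1,\chi)=-\frac1{30}\sum_{n=1}^{15}\chi(n)n^2=-2-2\mathrm i,\qquad
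\zeta_K(-1)=\zeta_{\Q(\sqrt5)}(-1)\,|L(-1,\chi)|^2=\frac8{30}.
\]
So the mass is $\frac1{30}$.

A sum of two totally positive integers is never a unit, so $\cM^\times=\OF^\times\cup\OF^\times j$. The map $u\mapsto u/\bar u$ embeds $\OF^\times/\UK$ into the group of the $30$ roots of unity in $F$. Hence $w(\cM)\leq60$.

Let $\cM'$ be a maximal order containing the binary icosahedral group. Then $\cM'^\times/\UK$ is a finite subgroup of $\mathrm{SO}(3)$ containing $A_5$, so it equals $A_5$. As $\zeta$ has order $15$ in $\cM^\times/\UK$, the two orders are not isomorphic. Thus $\cM'$ is the left order of a non-principal right ideal of $\cM$, with $w=60$. These two classes exhaust the mass, so there are no others.

The reduced norm maps the right ideal classes onto the narrow class group, since every prime of $K$ is the reduced norm of a right ideal. This group is non-trivial, because $F/K$ is unramified at all finite primes. Hence the map is a bijection, and the lemma follows.
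\end{proof}

\subsection{Universality}

\begin{proof}[Proof of Theorem~\ref{th:quaternary}]
Our form is the reduced norm on the order $\OK[\vartheta]\oplus\OK[\vartheta]j$, so its values are closed under multiplication. By Lemma~\ref{le:classes}, $\UK^+/\UK^2$ has order $2$. It is generated by $\ve$, which is not a square in $K$ since $\sqrt{-1}\notin F$. So all totally positive units are represented. It therefore suffices to represent one generator of each ideal of the following two kinds: a prime that is trivial in the narrow class group, and a product $\ip\iq$ of two (possibly equal) primes that are not.

Since $F$ is the narrow class field of $K$, the primes of the first kind are those which split in $F$. Such a prime is generated by $a\bar a$ for some $a\in\OF$. If it is odd, we apply Lemma~\ref{le:binary15}; otherwise it is generated by $2=1^2+1^2$.

Now let $\ip\iq$ be of the second kind; both primes are odd. Choose right ideals $\mathcal I_2\subset\mathcal I_1\subset\cM$ with $\nrd\mathcal I_1=\ip$ and $\nrd\mathcal I_2=\ip\iq$. By Lemma~\ref{le:classes}, we have $\mathcal I_2=\lambda\cM$ for some $\lambda$, and the left order of $\mathcal I_1$ contains a binary icosahedral group $\mathcal G$. For every $u\in\mathcal G$, the element $u\lambda$ lies in $\mathcal I_1\subset\cM$, and its reduced norm generates $\ip\iq$. We will choose $u$ so that $u\lambda=a+a'j$ with both $a$ and $a'$ prime to $2$. Then Lemma~\ref{le:binary15} shows that $\nrd(u\lambda)=a\bar a+a'\bar a'$ is represented.

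Let $\cM_{(2)}$ be the localisation of $\cM$ at $2\OK$. Consider the ring homomorphism
\[
\cM_{(2)}\to\mathrm M_2(\F_{16}),\qquad a+a'j\mapsto\begin{pmatrix}a&a'\\-\bar a'&\bar a\end{pmatrix}\bmod\iP.
\]
We need all four entries of the image of $u\lambda$ to be nonzero. As $\ip$ and $\iq$ are odd, both $\lambda$ and $\mathcal G$ lie in $\cM_{(2)}^\times$, and so they act on the projective line over $\F_{16}$. An invertible matrix has a zero entry exactly when it maps one of the points $0,\infty$ to one of the points $0,\infty$.

The group $\mathcal G$ acts through $\mathcal G/\{\pm1\}\simeq A_5$. An element of order $3$ has reduced trace $-1$, so its image is not a scalar matrix. As $A_5$ is simple, it acts faithfully. Point stabilisers in $\mathrm{PGL}_2(\F_{16})$ are solvable, so $A_5$ has no fixed point, and thus all its orbits have at least $5$ points. Consequently, for each of the four pairs $P,P'\in\{0,\infty\}$, at most one fifth of the elements $u$ satisfy $u\lambda P=P'$. Some $u$ avoids all four conditions, which proves universality.

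Finally, a universal classical form of rank at most $3$ over a quartic field would give a ternary one after adding squares of new variables. This is impossible by \cite[Thm.~1.1]{KK}.
\end{proof}

\section{Notes on the remaining questions}\label{se:notes}

The constant $\Delta_0$ given by our proof is effective but enormous. So Theorem~\ref{th:main} does not replace \cite{KK,KKOY} for small discriminants, and it does not determine the fields with a universal non-classical ternary lattice. Some lower bound on $\Delta$ is necessary even in degree $4$, in view of the non-classical examples announced by Kr\'asensk\'y--Scharlau (see the introduction of \cite{KK}).

In a fixed even degree, we expect that the least value of $E(L)$ over a field $K$ is $\Delta^{3/2+o(1)}R$, so that the exponent $\frac32$ in Theorem~\ref{th:main} is optimal. The heuristic reason is that for $D=1$, an element $\alpha$ has on average about $\sqrt{\N(\alpha)}/\Delta$ representations, and this becomes large once $\N(\alpha)$ is much larger than $\Delta^2$. We have not proved any upper bound on $E(L)$.

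Finally, we do not know which other quartic fields admit a universal quaternary classical form, or whether any field of degree greater than $4$ does.

\end{document}
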